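# A mirror proof of the adsorption bounds for lattice polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-avoiding walk in a half-space stays desorbed when the wall is weakly attractive. We prove this with one injection and the binomial theorem: at any chosen set of contacts, the walk steps through the wall and continues as its mirror image. This gives $\beta_c^+\ge\log(1+1/\mu)$, where $\mu$ is the connective constant, in place of Madras's bound $1/(2\mu^2)$. We also give shorter proofs, with stronger statements, of his bound for branched polymers and of his two criteria for adsorption at a penetrable surface.

## 1. Setting and results

Fix $d\ge2$, and let $e_1,\dots,e_d$ be the unit vectors of the nearest-neighbour lattice $\mathbb Z^d$. A *lattice animal* is a finite connected subgraph, and a *lattice tree* is an animal without cycles. According to the model, let $\mathcal P_N$ be the set of

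- $N$-step self-avoiding walks starting at $0$, or
- $N$-site trees containing $0$, or
- $N$-site animals containing $0$.

Let $\mathcal P_N^+$ consist of the members of $\mathcal P_N$ that lie in $\{x_1\ge0\}$. A *contact* of a polymer $\rho$ is a site of $\rho$ with $x_1=0$, and $\sigma(\rho)$ is the number of contacts. Put

$$
Z_N(\beta)=\sum_{\rho\in\mathcal P_N}e^{\beta\sigma(\rho)},\qquad
Z_N^+(\beta)=\sum_{\rho\in\mathcal P_N^+}e^{\beta\sigma(\rho)} .
$$

It is classical that the limits

$$
\lambda=\lim|\mathcal P_N|^{1/N},\qquad
F(\beta)=\lim\tfrac1N\log Z_N(\beta),\qquad
F^+(\beta)=\lim\tfrac1N\log Z^+_N(\beta)
$$

exist and are finite, that $\lambda\ge2$, and that $F^+(0)=\log\lambda$ [4, 6, 10]. For walks, $\lambda=\mu$. The critical points $\beta_c^+$ (impenetrable surface) and $\beta_c^P$ (penetrable surface) are the largest $\beta$ for which $F^+(\beta)=\log\lambda$ and $F(\beta)=\log\lambda$, respectively.

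### The impenetrable surface

Hammersley, Torrie and Whittington [4] proved that $\beta_c^+>0$ for walks. Janse van Rensburg and You [7] proved that $\beta_c^+\ge\frac12\log(1+1/\lambda)$ for trees. The simplest earlier proof that I know is that of Madras [9, Theorems 2.1 and 2.4]. It gives $\beta_c^+\ge1/(2\lambda^2)$ for walks, and $\beta_c^+\ge1/\lambda$ for trees and animals.

**Theorem 1.** *We have $F^+(\beta)=\log\lambda$ for every*

$$
\beta\le\log(1+1/\lambda)\quad\text{(walks)},\qquad
\beta\le-\log(1-1/\lambda)\quad\text{(trees and animals)}.
$$

Both ranges strictly contain those of [9], because $\log(1+x)>x^2/2$ and $-\log(1-x)>x$ for $0<x<1$. For walks, the bound rises from about $0.07$ to $0.32$ when $d=2$, and from about $0.02$ to $0.19$ when $d=3$.

### The penetrable surface

It is conjectured that $\beta_c^P=0$. Madras reduced this to a hypothesis on the *span* of a polymer, which is the number of *layers* $\{x_1=j\}$, $j\in\mathbb Z$, that it meets.

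An $N$-step *bridge* is a self-avoiding walk $\omega$ from $0$ with $0<\omega_d(i)\le\omega_d(N)$ for $1\le i\le N$. For walks, let $\mathcal Q_N$ be the set of $N$-step bridges. For trees, let $\mathcal Q_N$ be the set of translation classes of $N$-site trees. Each class has $N$ representatives in $\mathcal P_N$, so for trees the span has the same distribution on $\mathcal Q_N$ as on $\mathcal P_N$.

**Theorem 2.** *Consider walks or trees. Let $\delta<\infty$ and $0<s_N=o(N/\log N)$. Suppose that, for all large $N$, at least a fraction $N^{-\delta}$ of the members of $\mathcal Q_N$ have span at most $s_N$. Then $F(\beta)>\log\lambda$ for every $\beta>0$.*

The case $s_N=N/\log^2N$ is [9, Theorems 2.2 and 2.5].

### What is new

The main new idea is the mirror injection for walks. The proof in [9] passes to an auxiliary model that rewards surface edges. It then expands the exponential, bounds the coefficients by numbers of marked walks, displaces the marked edges and reconnects them. The mirror injection acts directly on the contacts and replaces all of these steps.

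For branched polymers at a wall, I keep Madras's idea of attaching segments, but sum over their lengths at each contact separately. The series expansion, the binomial estimate and the supermultiplicative bound used in [9] are then unnecessary.

For Theorem 2, one doubling inequality serves both models. It replaces the two many-piece concatenations of [9], including the unique decoding of the trees and the steering of the bridges back to the surface. The mean-field bound of [2], on which [9] relies, is replaced by a short induction.

## 2. Proof of Theorem 1

Fix $0<z<1/\lambda$, so that $G(z)=\sum_n|\mathcal P_n|z^n$ is finite. Put $y=1+z$ for walks, and $y=1/(1-z)$ for trees and animals. We show that

$$
z^N\sum_{\rho\in\mathcal P_N^+}y^{\sigma(\rho)}\le G(z)\qquad\text{for every }N.\tag{1}
$$

**Walks.** Let $R(x)=(-1-x_1,x_2,\dots,x_d)$ be the reflection in the mirror $x_1=-\frac12$. Every contact $v$ is adjacent to its image $Rv$.

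Take $\omega\in\mathcal P_N^+$ and any set $S$ of its contacts. Follow $\omega$, but at each site of $S$ take one extra step across the mirror, switching from $\omega$ to $R\omega$ or back. Formally, let $k_i=\#\{j<i:\omega(j)\in S\}$, and replace $\omega(i)$ by $R^{k_i}\omega(i)$, followed by $R^{k_i+1}\omega(i)$ if $\omega(i)\in S$.

The result is a walk from $0$ with $N+|S|$ steps. It is self-avoiding because the pairs $\{\omega(i),R\omega(i)\}$ are disjoint. Folding it back into $\{x_1\ge0\}$ gives the sequence $\omega$ with exactly the sites of $S$ repeated, so it determines $(\omega,S)$. Hence

$$
G(z)\ \ge\ \sum_{\omega\in\mathcal P_N^+}\sum_S z^{N+|S|}\ =\ z^N\sum_{\omega\in\mathcal P_N^+}(1+z)^{\sigma(\omega)}.
$$

**Trees and animals.** At each contact $v$ of $\rho\in\mathcal P_N^+$, attach the straight segment from $v$ to $v-m_ve_1$, for any integer $m_v\ge0$. The result lies in $\mathcal P_{N+\sum m_v}$. Its part in $\{x_1\ge0\}$ is $\rho$, and the rest determines every $m_v$. Summing over the $m_v$ gives a factor $1+z+z^2+\cdots=y$ per contact. This proves (1).

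**Conclusion.** By (1), $F^+(\log y)\le-\log z$. Since $0\le\sigma\le N+1$, the function $F^+$ is nondecreasing and continuous. Letting $z\uparrow1/\lambda$ gives $F^+(\beta)\le\log\lambda$ throughout the stated range.

For the reverse inequality, shift a member of $\mathcal P_N^+$ by $e_1$ and add the edge from $0$ to $e_1$. This shows that $Z_{N+1}^+(\beta)\ge e^\beta|\mathcal P_N^+|$, so $F^+(\beta)\ge F^+(0)=\log\lambda$ for all $\beta$. ∎

## 3. Proof of Theorem 2

Fix $\beta>0$. For $\rho\in\mathcal Q_N$, let $M(\rho)$ be the largest number of sites of $\rho$ in one layer. We do not count the initial site of a bridge, so in both models there are $N$ counted sites. Thus $M(\rho)\ge N/\operatorname{span}(\rho)$. Put

$$
Y_N=\sum_{\rho\in\mathcal Q_N}e^{\beta M(\rho)},\qquad q_N=|\mathcal Q_N|.
$$

Weighting a walk by its fullest layer appears in Beaton's preprint [1]. That preprint announced $\beta_c^P=0$ for walks, but the later paper [9] treats the question as open. No result of [1] is used here.

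**Lemma 3.** *For every $N\ge1$, we have $Y_N\le16N^2e^{NF(\beta)}$.*

*Proof.* It suffices to show that

$$
\text{(a)}\quad \limsup Y_N^{1/N}\le e^{F(\beta)},\qquad\qquad
\text{(b)}\quad Y_N^2\le4N^2\,Y_{2N}.
$$

Indeed, (b) says that $u_N=Y_N/(16N^2)$ satisfies $u_N^2\le u_{2N}$. So $u_n^{1/n}$ is nondecreasing along $n=N,2N,4N,\dots$, and (a) gives $u_N^{1/N}\le e^{F(\beta)}$.

*Trees.* Represent each class by a tree that has the origin as a site of a fullest layer. This shows that $Y_N\le Z_N(\beta)$, which gives (a).

For (b), we join two representatives $\tau,\tau'$ by sliding, as in [9]. Let $k$ be the largest integer for which $\tau'+ke_2$ meets $\tau$, and choose a common site $v$. Join $\tau$ to $\tau'+(k+1)e_2$ by the edge from $v$ to $v+e_2$. The result is a $2N$-site tree with $M\ge M(\tau)+M(\tau')$. Its class, with the joining edge marked, determines $(\tau,\tau')$. There are fewer than $2N$ edges to mark, so $Y_N^2\le2NY_{2N}$.

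*Bridges.* Cutting a bridge at a site of a fullest layer gives two self-avoiding walks from that site. Hence $Y_N\le\sum_{k=0}^NZ_k(\beta)Z_{N-k}(\beta)$, which gives (a).

For (b), let $\sigma_j(\omega)$ be the number of counted sites of $\omega$ in layer $j$, and put $A_j=\sum_{\omega\in\mathcal Q_N}e^{\beta\sigma_j(\omega)}$. By symmetry, $A_j=A_{-j}$. Since $Y_N\le\sum_{|j|<N}A_j$, some $j$ has $A_j\ge Y_N/(2N)$.

Let $\omega^*$ take the first step of $\omega$ and then its other steps in reverse order:

$$
\omega^*(i)=\omega(1)+\omega(N)-\omega(N+1-i),\qquad1\le i\le N.
$$

This is an involution of $\mathcal Q_N$ that preserves the endpoint. For $\omega,\omega'\in\mathcal Q_N$, the walk $\omega^*$ followed by the steps of $\omega'$ is a $2N$-step bridge, and it determines $(\omega,\omega')$. It has $\sigma_j(\omega)+\sigma_{-j}(\omega')$ counted sites in layer $\omega_1(N)-j$. Therefore $Y_{2N}\ge A_jA_{-j}\ge Y_N^2/(4N^2)$. ∎

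The next fact is known. Madras deduces it from [2] for trees and from Kesten [8] for bridges. We prove it directly, so that neither result is needed as a black box.

**Lemma 4.** *We have $q_N\ge N^{-4}\lambda^N$ for infinitely many $N$.*

*Proof for trees.* We cut at a centroid, a standard device (compare [5]). A tree with $N\ge2$ sites has a site whose removal leaves at most $2d$ components, each with at most $N/2$ sites. The largest has at least $N/(4d)$ sites. Cut the edge that attaches it. The class of the tree is determined by the classes of the two pieces, a site in each, and the direction of the edge. So

$$
q_N\le2dN^2\sum_{N/(4d)\le k\le N/2}q_k\,q_{N-k}.
$$

Suppose that $q_N<N^{-4}\lambda^N$ for all $N\ge m$, where we may take $m\ge(4d)^9$. Choose $\theta<\lambda$ such that $q_N\le N^{-4}\theta^N$ for the finitely many $N\in[m,4dm]$. By induction, for every $N>4dm$,

$$
q_N\le2dN^3(4d/N)^8\,\theta^N\le N^{-4}\theta^N.
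$$

This contradicts $q_N^{1/N}\to\lambda$.

*Proof for bridges.* This is the classical argument of Hammersley–Welsh and Kesten; see [8] and [10, §3.1]. Let $H(z)$ be the generating function, by length, of self-avoiding walks from $0$ with $x_d>0$ at all positive times. Let $B_h(z)$ be that of bridges ending at height $x_d=h$.

Cut a walk counted by $H$ at its last highest point, cut the remainder at its last lowest point, and so on. Up to reflection, the pieces are bridges of strictly decreasing heights. Hence

$$
H(z)\le\prod_{h\ge1}\bigl(1+B_h(z)\bigr)\le\exp\sum_{N\ge1}q_Nz^N.
$$

Now cut an arbitrary self-avoiding walk at its last lowest point, reverse the first part, and prefix a step $e_d$ to that part. This gives $zG(z)\le H(z)^2$. By submultiplicativity, $|\mathcal P_N|\ge\lambda^N$, so $G(1/\lambda)=\infty$. Therefore $\sum_Nq_N\lambda^{-N}=\infty$, which implies the claim. ∎

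*Proof of Theorem 2.* For the infinitely many large $N$ given by Lemma 4, the hypothesis and Lemma 3 yield

$$
16N^2e^{NF(\beta)}\ \ge\ Y_N\ \ge\ N^{-4-\delta}\lambda^N e^{\beta N/s_N}.
$$

Since $s_N=o(N/\log N)$, the factor $e^{\beta N/s_N}$ eventually exceeds $16N^{6+\delta}$. Hence $F(\beta)>\log\lambda$. ∎

## 4. Remarks

1. **The mirror is exact for simple random walk.** Without self-avoidance, the walk may cross the mirror any number of times at each visit to the wall. The construction becomes a bijection, with $y=1/(1-z)$. At $z=1/(2d)$ this is the known critical value $e^{\beta_c^+}=2d/(2d-1)$. Self-avoidance permits at most one crossing per contact, which truncates the series to $1+z$.

2. **The gap between the critical points.** The segments attached to a tree or animal create no new contacts. The same injection therefore gives $z^NZ_N^+(\beta-\log(1-z))\le\sum_nZ_n(\beta)z^n$. Taking $\beta=\beta_c^P$ and $z\uparrow1/\lambda$ yields $\beta_c^+-\beta_c^P\ge-\log(1-1/\lambda)$. For trees this improves the bound $\frac12\log(1+1/\lambda)$ on the gap that follows from [7]. No gap is obtained in [9].

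3. **Animals at a penetrable surface.** Madras remarks that his criterion extends to animals, quoting a mean-field bound from [3] for the animal analogue of Lemma 4. Our proof extends in the same way from the same input. Lemma 3 holds for animals because the joining edge is a cut edge, and a $2N$-site animal has fewer than $2N$ cut edges. I have not verified the quoted input for animals counted by sites rather than by bonds, so I claim this extension only given that input. Theorems 1 and 2 do not depend on it.
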